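\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{algorithm,algpseudocode}

\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\bf Proof. }}{\qed\medskip}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1. }}{\qed\medskip}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{\Large The $k$-Person Directed Latency and\\ Min-Max Path Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two problems in which $k$ vehicles leave a depot in an asymmetric
metric on $n$ nodes and together visit every node. The \emph{$k$-person
directed latency problem} minimizes the sum of the arrival times, and
\emph{min-max $k$-person ATSPP} minimizes the last arrival time. Both have
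constant-factor approximations when $k=1$, and also when the metric is
symmetric. We prove that neither has one in general, unless $\mathrm P=\mathrm{NP}$.

For latency, we determine up to its exponent the factor by which the fleet must
grow before approximation becomes possible: it is $(\log\log n)^{\Theta(1)}$.
With $O(k(\log\log n)^2)$ vehicles we come within a factor $O(\log n)$ of the
optimum for $k$ vehicles. With any constant multiple of $k$ vehicles, a factor
$n^{\epsilon}$ is NP-hard for some $\epsilon>0$. With $k(\log\log n)^c$
vehicles, for a constant $c>0$, a factor $2^{\sqrt{\log n}}$ is impossible
unless NP has quasi-polynomial algorithms. Under the same assumption, the
min-max problem has no $(\log n)^c$-approximation. That lower bound also holds
for the min-max regret (school bus) problem in symmetric metrics.
\end{abstract}

\section{Introduction}

We are given a set $V$ of $n$ nodes, a depot $s\in V$, an integer $k\ge1$, and
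nonnegative integer distances with $d_{uw}\le d_{uv}+d_{vw}$. The distances
need not be symmetric. A solution is a collection of paths that start at $s$
and together contain all nodes. We also call these paths \emph{vehicles}. The
\emph{latency} of a node is the earliest time at which a vehicle reaches it,
when all vehicles start at time 0 and move at unit speed.

In the \emph{$k$-person directed latency problem} we seek $k$ paths that
minimize the sum of all latencies. We write $\OPT_k$ for this minimum. An
\emph{$(\alpha,\beta)$-approximation} is a polynomial-time algorithm that
returns at most $\beta k$ paths of total latency at most $\alpha\cdot\OPT_k$. In
\emph{min-max $k$-person ATSPP} we seek $k$ paths that minimize the length of
the longest one.

Friggstad, Salavatipour and Svitkina \cite{fss} studied two relatives of the
asymmetric traveling salesman path problem (ATSPP). One uses $k$ vehicles and
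minimizes their total length. The other uses one vehicle and minimizes the total
latency. Today the first has an $(O(1),2)$-approximation \cite{ct} and the
second has an $O(1)$-approximation \cite{bm}. It is natural to expect an
$(O(1),O(1))$-approximation when several vehicles and the latency objective are
combined. We show that this expectation fails by a polynomial factor.

\subsection{Related work}

Svensson, Tarnawski and V\'egh \cite{stv} gave the first constant-factor
approximation for the asymmetric traveling salesman problem (ATSP). K\"ohne,
Traub and Vygen \cite{ktv} bounded the integrality gap of the path version by a
constant. The ratio was improved in \cite{tv,vygen}, and Hajiaghayi and Yun
\cite{hy} report about $12.26$ for both versions. For directed latency with one
vehicle, the ratio went from $O(n^{1/2+\epsilon})$ \cite{nr} to $O(\log n)$
\cite{fss}, and then to a constant, first in quasi-polynomial time \cite{fs-lat}
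and then in polynomial time \cite{bm}.

For $k$ paths of minimum total length, the ratio $O(k^2\log n)$ of \cite{fss}
was improved to $O(k\log n)$ by Friggstad \cite{friggstad} and to $O(k)$ by
Christalla and Traub \cite{ct}. The latter also obtain the ratio $O(1/\epsilon)$
with $(1+\epsilon)k$ paths. If every vehicle has its own prescribed start and
end, then no bounded ratio is possible with exactly $k$ paths unless
$\mathrm P=\mathrm{NP}$ \cite{friggstad}. Our vehicles are interchangeable, and
we allow more of them. In symmetric metrics, $k$-person latency is the $k$
traveling repairmen problem, which has constant-factor approximations with
exactly $k$ vehicles \cite{fhr,ps}. We know of no earlier work on its directed
version.

In a symmetric metric, the \emph{regret} of a node $v$ is its latency minus
$d_{sv}$. The \emph{min-max regret problem} asks for $k$ paths that minimize the
largest regret. Bock et al.\ \cite{bock} gave a constant-factor approximation on
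trees. For general metrics, Friggstad and Swamy \cite{fs-reg} gave an
$O(k^2)$-approximation and showed that the configuration LP has gap $\Omega(k)$.
As far as we know, it was open whether a ratio independent of $k$ and $n$ is
possible.

\subsection{Our results}

We start in Section~\ref{sec:alg} by showing that a slightly larger fleet
restores the guarantee that \cite{fss} obtained for one vehicle. Logarithms are
to base 2.

\begin{theorem}\label{thm:alg}
The $k$-person directed latency problem has an
$\bigl(O(\log n),\,O((\log\log n)^2)\bigr)$-approximation.
\end{theorem}

Our main result, proved in Section~\ref{sec:hard}, is that the fleet must grow
by a power of $\log\log n$, even if we accept a far worse latency.

\begin{theorem}\label{thm:hard}
The following hold for the $k$-person directed latency problem.
\begin{enumerate}
\item[(a)] For every constant $\beta\ge1$ there is an $\epsilon>0$ such that no
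$(n^\epsilon,\beta)$-approximation exists unless $\mathrm P=\mathrm{NP}$.
\item[(b)] There is a $c>0$ such that no
$\bigl(2^{\sqrt{\log n}},(\log\log n)^c\bigr)$-approximation exists unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\end{enumerate}
\end{theorem}

The obstacle to such a result is the integrality of flows. One would like to
turn each set of a set cover instance into a route through its elements. But a
vehicle can change routes at a shared element, and covering an acyclic graph by
paths is an easy problem. We overcome this by letting different sets advance
through the graph in steps of very different sizes. A vehicle that changes to
smaller steps is late for its later clients. A vehicle that changes to larger
steps skips the clients it wanted to gain.

In Section~\ref{sec:minmax} we turn to the largest latency. Here extra vehicles
make the problem easy, since a long path can be cut into pieces. With exactly
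$k$ vehicles we prove the following.

\begin{theorem}\label{thm:minmax}
Min-max $k$-person ATSPP and the min-max regret problem in symmetric metrics are
NP-hard to approximate within any constant. For some $c>0$, neither has a
$(\log n)^c$-approximation unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

The exponents of $\log\log n$ in Theorems~\ref{thm:alg} and~\ref{thm:hard} do
not match, and we have no polylogarithmic upper bound to set against
Theorem~\ref{thm:minmax}. We also do not improve the constants known for a
single vehicle.

\section{Algorithm for $k$-person directed latency}\label{sec:alg}

We use two known results. The first is stated for rational weights, which can be
viewed as parallel arcs after scaling. Splitting off a node means repeatedly
replacing flow on a pair of arcs $uv,vw$ by flow on $uw$, until $v$ is isolated.

\begin{theorem}[Frank \cite{frank}, Jackson \cite{jackson}]\label{thm:split}
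Any node of a circulation can be split off without decreasing the directed
connectivity between any two other nodes.
\end{theorem}

\begin{theorem}[Svensson, Tarnawski and V\'egh \cite{stv}]\label{thm:atsp}
There are a constant $\rho$ and a polynomial-time algorithm with the following
guarantee. In an asymmetric metric, it finds a Hamiltonian cycle that costs at
most $\rho$ times as much as any circulation sending at least one unit into every
nonempty proper subset of the nodes.
\end{theorem}

We first limit the number of distance scales. Fix an optimal solution, in which
we may assume that each node other than $s$ occurs once. Guess the length $D$ of
its longest arc, so that $D\le\OPT_k$. If this length is 0, let $D$ be a small
positive number instead. For $u\ne v$ define $c_{uv}=\lfloor n^2d_{uv}/D\rfloor+1$.
These lengths satisfy the triangle inequality, and $d\le(D/n^2)\,c$. Under $c$,
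the fixed solution has total latency at most $(n^2/D)(\OPT_k+D)$, and each
latency lies in $[1,2n^3]$. Let $L=O(\log n)$ be a power of two with $2^L>2n^3$.

\emph{Phase} $j\in\{1,\dots,L\}$ is the time interval $[2^{j-1},2^j)$. An arc of
a path belongs to the phase in which its head is reached. In LP~(\ref{lp}), the
variable $y_{vj}$ says that $v\ne s$ is reached in phase $j$. The variable
$x^j_{uv}$ counts the uses of arc $uv$ in phase $j$. The variable $p^j_v$ counts
the vehicles whose most recent node at the end of phase $j$ is $v$. We fix
$p^0_s=k$, and $p^0_v=0$ for $v\ne s$. We also fix $y_{vj}=0$ whenever
$c_{sv}\ge2^j$. The arcs entering and leaving a set $U$ are denoted by
$\delta^-(U)$ and $\delta^+(U)$.
\begin{align}
\min~~&\sum_{v\ne s}\ell(v),\quad\text{where }\ell(v)=\sum_j2^{j-1}y_{vj}\label{lp}\\
\text{s.t.}~~&\textstyle\sum_jy_{vj}=1&&\forall v\ne s\notag\\
&p^{j-1}_v+x^j(\delta^-(v))=p^j_v+x^j(\delta^+(v))&&\forall v,\ j\label{cons}\\
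&\textstyle\sum_{uv}c_{uv}x^j_{uv}\le k\,2^j&&\forall j\label{budget}\\
&p^{a-1}(U)+\sum_{j=a}^bx^j(\delta^-(U))\ge\sum_{j=a}^by_{vj}
&&\forall a\le b,\ U\subseteq V,\ v\in U\setminus\{s\}\label{cut}\\
&x,y,p\ge0\notag
\end{align}
Constraint (\ref{cut}) is valid because a vehicle that reaches $v$ during phases
$a,\dots,b$ either begins these phases in $U$ or enters $U$ during them. So the
LP value is at most $(n^2/D)(\OPT_k+D)$. These constraints can be separated by
minimum cuts, and hence the LP is solvable in polynomial time.

The LP may spread the coverage of a node over many phases. To collect this
coverage we merge phases, using a separate fleet for each granularity. A
\emph{block of level $h$} is a set of phases of the form
$\{r2^h+1,\dots,(r+1)2^h\}$. There are $H=\log L+1$ levels. For a block $B$ let
$T_B=2^{\max B}$.

For each level $h$ we define a graph $G_h$. It has a node $o$, and a node $(v,B)$
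for each $v\in V$ and each block $B$ of level $h$. The arc from $(u,B)$ to
$(v,B)$ has length $c_{uv}/T_B$. An arc of length 0 leads from $(v,B)$ to the
copy of $v$ in the next block, or to $o$ if $B$ is the last block. The only arc
leaving $o$ has length $L$ and goes to the copy of $s$ in the first block.

\begin{algorithm}[ht]
\caption{~$k$-Person Directed Latency}\label{alg}
\begin{algorithmic}[1]
\State Solve LP (\ref{lp}).
\For{each node $v\ne s$}
\State Let $i(v)$ be the least $i$ with $\sum_{j\le i}y_{vj}\ge\frac12$.
\State Partition $\{1,\dots,i(v)\}$ into at most $H$ blocks.
\Comment{binary expansion of $i(v)$}
\State Let $B(v)$ be one of these blocks with $\sum_{j\in B(v)}y_{vj}\ge\frac1{2H}$.
\EndFor
\For{each level $h$}
\State Let $W_h$ consist of $o$ and all nodes $(v,B(v))$ such that $B(v)$ has level $h$.
\State Apply Theorem~\ref{thm:atsp} to $W_h$ in the shortest-path metric of $G_h$.\label{line:tour}
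\State Delete $o$, and cut the remaining path greedily into maximal pieces of length less than $L$.
\State For each piece, send a vehicle from $s$ through its nodes in order.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:tour}
The cycle found on line~\ref{line:tour} has length at most $6\rho HkL$.
\end{lemma}
\begin{proof}
Define a flow $z$ in $G_h$ as follows. Inside block $B$ use $\sum_{j\in B}x^j$.
On the arcs leaving block $B$ use $p^{\max B}$. On the arc leaving $o$ use $k$.
By (\ref{cons}), this is a circulation. By (\ref{budget}), it costs at most $2k$
in each block, and therefore at most $3kL$ in total.

Let $Q$ be a node set that contains some $(v,B)\in W_h$ but not $o$. Write
$B=\{a,\dots,b\}$ and $U=\{u:(u,B)\in Q\}$. Consider the part of $z$ from $o$ up
to and including the arcs entering block $B$, and decompose it into paths from
$o$ and cycles. Paths of total value $p^{a-1}(U)$ end in $Q$, so each of them
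enters $Q$. In addition, flow of value $\sum_{j\in B}x^j(\delta^-(U))$ enters $Q$
on arcs inside block $B$. Thus (\ref{cut}) gives $z(\delta^-(Q))\ge\frac1{2H}$.

Since $z$ is a circulation, any two nodes of $W_h$ have connectivity at least 1
in $2Hz$. Split off all other nodes by Theorem~\ref{thm:split}. This does not
increase the cost in the shortest-path metric. The result is a circulation as in
Theorem~\ref{thm:atsp}, of cost at most $6HkL$.
\end{proof}

\begin{lemma}\label{lem:lat}
Under the lengths $c$, every node $v$ has latency at most $4(L+1)\,\ell(v)$.
\end{lemma}
\begin{proof}
Expand the piece containing $v$ into a walk in $G_h$. Its length is less than
$L$, so it avoids $o$ and visits the blocks in increasing order. The part of the
walk before $(v,B(v))$ therefore has $c$-length at most $L\cdot T_{B(v)}$. The
first node $u$ of the piece has $y_{uj}>0$ for some $j\in B(u)$, so
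$c_{su}<T_{B(u)}\le T_{B(v)}$. Hence $v$ is reached by time
$(L+1)T_{B(v)}\le(L+1)2^{i(v)}$. Finally, $\sum_{j\ge i(v)}y_{vj}>\frac12$ gives
$2^{i(v)}\le4\ell(v)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:alg}}
Each piece except the last, together with the arc that follows it, has length at
least $L$. By Lemma~\ref{lem:tour}, one level uses at most $6\rho Hk+1$ vehicles.
All levels together use $O(kH^2)=O(k(\log\log n)^2)$ vehicles. By
Lemma~\ref{lem:lat}, the total latency under $d$ is at most
$4(L+1)(\OPT_k+D)$. If $\OPT_k>0$, this is $O(\log n)\cdot\OPT_k$. If $\OPT_k=0$,
take $D<\frac1{4(L+1)}$. The total latency is then an integer less than 1.
\end{proofof}

\section{Hardness of $k$-person directed latency}\label{sec:hard}

\subsection{Set cover with few groups}

We need hard set cover instances whose sets form a small number of partitions of
the universe. We get them by the method of Lund and Yannakakis \cite{ly}. The
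starting point is the standard regular form of label cover, obtained from the
PCP theorem \cite{almss}, Feige's 3SAT-5 \cite{feige}, and parallel repetition
\cite{raz}.

\begin{theorem}[\cite{almss,feige,raz}]\label{thm:lc}
There is a $\gamma>0$ such that, for every integer $u\ge1$, a 3-CNF formula
$\psi$ of size $m$ can be transformed in time $m^{O(u)}$ into the following: a
$15^u$-regular bipartite graph $(A,B,F)$ with at least $m$ vertices, an alphabet
$\Sigma$ of size $7^u$, and maps $\pi_f:\Sigma\to\Sigma$ for $f\in F$. Say that a
labeling $\sigma:A\cup B\to\Sigma$ satisfies $f=(a,b)$ if
$\pi_f(\sigma(a))=\sigma(b)$. If $\psi$ is satisfiable, some labeling satisfies
all edges. Otherwise, no labeling satisfies more than a $2^{-\gamma u}$ fraction
of them.
\end{theorem}

For the rest of this section, put
\[
g=2\cdot7^u,\qquad q=15^u\cdot2^{7^u},\qquad\lambda=2^{\gamma u/2}/10 .
\]

\begin{lemma}\label{lem:sc}
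In time $m^{O(u)}q^{O(1)}$ one can construct an integer $\tau$, a universe $E$
with $m\le|E|\le qg\tau$, and $g$ groups of sets with the following properties.
Each group is a partition of $E$ into sets of size at most $q$. If $\psi$ is
satisfiable, then $E$ has a cover with exactly $\tau$ sets from each group.
Otherwise, every cover of $E$ has more than $\lambda g\tau$ sets.
\end{lemma}
\begin{proof}
Let $\tau=|A|+|B|=2|A|$. The elements are the pairs $(f,Z)$ with $f\in F$ and
$Z\subseteq\Sigma$. For $a\in A$, $b\in B$ and $\sigma\in\Sigma$, let
\[
S_{a,\sigma}=\{(f,Z):a\in f,\ \pi_f(\sigma)\in Z\},\qquad
S_{b,\sigma}=\{(f,Z):b\in f,\ \sigma\notin Z\}.
\]
There are $q|A|$ elements, and each set has at most $q$ of them. Form one group
for each label $\sigma$ and each side of the graph. The sets in a group are
disjoint. A labeling that satisfies all edges gives a cover with $\tau$ sets.

Conversely, take a cover with at most $\lambda\tau$ sets. It assigns a list of
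labels to each vertex. For $f=(a,b)$, let $Z$ be the list of $b$. The element
$(f,Z)$ can only be covered by a set of $a$, so the two lists contain a pair of
labels that satisfies $f$. At most $\tau/8=|A|/4$ vertices have more than
$8\lambda$ labels, and they meet at most a quarter of the edges. Choosing a
random label from each list therefore satisfies an expected fraction of at least
$\frac34(8\lambda)^{-2}>2^{-\gamma u}$ of the edges. So $\psi$ is satisfiable.

Now take $g$ disjoint copies of this set system, and shift the group numbers
cyclically by $r$ in copy $r$. In the satisfiable case, the union of the $g$
covers has $\tau$ sets in each group. Otherwise each copy needs more than
$\lambda\tau$ sets. Finally, complete each group to a partition by adding
singletons. Every element already lies in some set, so this does not decrease
the size of a smallest cover.
\end{proof}

We regard sets from different groups as distinct. Each element shares a set with
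fewer than $\chi=gq$ other elements. We can thus color $E$ greedily with $\chi$
colors so that no set contains two elements of the same color.

\subsection{Coloring the positions}

Let $\Delta=2g\chi q$. A \emph{position} is an integer
$t\in\{0,\dots,\Delta^g-1\}$, which we write with $g$ digits as
$t=\sum_{a=1}^gt_a\Delta^{a-1}$. An \emph{$a$-line} is a set of $\Delta$
positions that differ only in digit $a$. An \emph{$a$-cylinder} is a union of
$a$-lines. A \emph{cylinder intersection} is a set $Y_1\cap\dots\cap Y_g$ in
which each $Y_a$ is an $a$-cylinder. The \emph{density} of a set of positions is
its size divided by $\Delta^g$.

In our instance, vehicles will be able to choose different sets at different
positions. The only restriction will be that sets of group $a$ are chosen along
entire $a$-lines. The next lemma makes this restriction sufficient. Cylinder
intersections come from multiparty communication complexity \cite{bns}, and the
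proof is the usual counting argument from that area.

\begin{lemma}\label{lem:color}
Let $\phi$ be a uniformly random coloring of the positions with $\chi$ colors.
With probability at least $2/3$, every cylinder intersection of density at least
$1/q$ contains positions of all colors.
\end{lemma}
\begin{proof}
There are at most $2^{g\Delta^{g-1}}$ cylinder intersections. A fixed one of
density at least $1/q$ misses a fixed color with probability at most
$\exp(-\Delta^g/(\chi q))=\exp(-2g\Delta^{g-1})$. The probability of failure is
thus at most $\chi\exp(-g\Delta^{g-1})\le\Delta e^{-2\Delta}<1/3$.
\end{proof}

We fix a coloring $\phi$ with this property.

\subsection{Constructing the instance}

Let $T_0=0$ and $T_a=1+\Delta+\dots+\Delta^{a-1}$. We build an acyclic graph with
$L=T_g$ \emph{layers}. (The symbol $L$ again counts distance scales, up to a
factor of two.) Each vehicle will play different roles in different layers. This
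use of many scales is in the spirit of the hardness proof for machine
minimization by Chuzhoy and Naor \cite{cn}.

Layer $i$ starts with a node $(i,t,S)$ for each position $t$ and each set $S$.
For every position $t$ and every element $e$ of color $\phi(t)$, we merge the $g$
nodes $(i,t,S)$ with $e\in S$ into a single node, the \emph{client} $(i,t,e)$. No
node takes part in two mergers, because the elements of a set have distinct
colors. There are also hub nodes $s=s_0,s_1,\dots,s_L$. Let $N$ be the total
number of nodes, and define
\[
R=N^4,\qquad D_j=R^{2L-j}\quad(0\le j\le2L).
\]
The arcs are as follows.
\begin{itemize}
\item Arcs of length 0 lead from $s_{i-1}$ to every node of layer $i$, and from
every node of layer $i$ to $s_i$.
\item For each set $S$ of group $a$, an \emph{$a$-arc} of length $D_{i+T_a-1}$
leads from $(i,t,S)$ to $(i,t+\Delta^{a-1},S)$, whenever the latter node exists.
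\end{itemize}
Arcs of higher groups thus take larger steps and are cheaper.

The latency instance consists of $s$ and of $R^i$ copies of each client in layer
$i$. Copies of one client are at distance 0 from each other. Any other distance is
the minimum of $D_0$ and the shortest-path distance in the graph. This is an
asymmetric metric on $n$ nodes, where $m\le n\le NR^L$. We set $k=2L\tau$.
Informally, the copies give layer $i$ the deadline $D_i$, so later layers are
more urgent.

For $i\le j<i+L$, define the \emph{type} of the pair $(i,j)$ to be the index $a$
with $T_{a-1}\le j-i<T_a$. Exactly $\Delta^{a-1}$ values of $j-i$ give type $a$.
By the choice of lengths,
\begin{equation}\label{eq:type}
\text{a $b$-arc of layer $i$ has length at most $D_j$}
\quad\Longleftrightarrow\quad b\ge\text{type of }(i,j).
\end{equation}

\begin{lemma}\label{lem:yes}
If $\psi$ is satisfiable, then $\OPT_k\le N^2R^{2L}$.
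\end{lemma}
\begin{proof}
Fix a cover with $\tau$ sets from each group. Create $\tau$ vehicles of each
\emph{class} $j=1,\dots,2L$. A vehicle of class $j$ passes through layers
$1,\dots,\min\{j,L\}$ and then stops.

In layer $i$, there are exactly $\tau\Delta^{a-1}$ vehicles whose class $j$ makes
$(i,j)$ a pair of type $a$. Match these vehicles with the pairs $(S,r)$, where
$S$ is a set of group $a$ in the cover and $0\le r<\Delta^{a-1}$. The vehicle of
$(S,r)$ goes from $s_{i-1}$ to $(i,r,S)$, follows the $a$-arcs of $S$ to their
end, and continues to $s_i$. Vehicles with $j\ge i+L$ cross the layer on two arcs
of length 0. In this way every node $(i,t,S)$ with $S$ in the cover is visited,
and so every client is visited.

By (\ref{eq:type}), a vehicle of class $j$ uses only arcs of length at most
$D_j$, and it uses fewer than $N$ arcs. A client in layer $i$ is visited by a
vehicle of some class $j\ge i$, so its latency is at most $ND_j\le ND_i$. Its
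copies contribute at most $R^i\cdot ND_i=NR^{2L}$ in total. There are at most $N$
clients.
\end{proof}

\subsection{Recovering a set cover}

\begin{lemma}\label{lem:no}
If at most $\beta k$ vehicles achieve total latency less than $R^{2L+1}$, then
$E$ has a cover with at most $(2\beta+1)g\tau$ sets.
\end{lemma}

Fix such a solution. Say that a vehicle \emph{serves} a client of layer $i$ if it
reaches a copy of that client strictly before time $D_{i-1}$. Every client is
served, since otherwise its copies alone would contribute at least
$R^iD_{i-1}=R^{2L+1}$.

Discard the vehicles that serve no client. Stop every other vehicle at the last
client it serves, and call the layer $j$ of that client its \emph{class}. The
remaining path has length less than $D_{j-1}\le D_0$. It therefore expands into a
path of the same length in the acyclic graph, and this path ends in layer $j$.
All nonzero arc lengths are powers of $R$, so every arc of the path has length at
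most $D_j$. The following claim limits what such a path can cover.

\begin{claim}\label{cl:line}
Consider a vehicle of class $j$ and a layer $i\le j$, and let $a$ be the type of
$(i,j)$. There are at most $\Delta^{g-a}$ pairs $(S,X)$, each consisting of a set
$S$ of group $a$ and an $a$-line $X$, with the following property. Every client
$(i,t,e)$ visited by the vehicle has $e\in S$ and $t\in X$ for one of these
pairs.
\end{claim}
\begin{proof}
Divide the positions into $\Delta^{g-a}$ intervals of length $\Delta^a$,
according to their digits $a+1,\dots,g$. Within layer $i$, the positions increase
along the path. So the nodes visited in one interval are consecutive on the path.
By (\ref{eq:type}), the path uses only $b$-arcs with $b\ge a$ in this layer. An
arc with $b>a$ advances by at least $\Delta^a$ positions and cannot have both
ends in one interval. Thus only $a$-arcs are used within an interval.

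Every node belongs to at most one set of group $a$, and every client belongs to
exactly one. An $a$-arc with both ends in one interval preserves this set and
changes only digit $a$. Hence one pair $(S,X)$ accounts for all clients visited
in the interval.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:no}}
Let a vehicle of class $j$ put a \emph{load} of $\Delta^{-(a-1)}$ on each layer
$i\le j$, where $a$ is the type of $(i,j)$. At most $\Delta^{a-1}$ layers give
type $a$, so the vehicle's total load is at most $g$. Hence some layer $i$ has
load at most $\beta kg/L=2\beta g\tau$. Fix this layer.

For each set $S$, let $X_S$ be the union of the lines that Claim~\ref{cl:line}
pairs with $S$, over all vehicles. If $S$ is in group $a$, then $X_S$ is an
$a$-cylinder. The lines of a vehicle of type $a$ have total density at most
$\Delta^{g-a}\cdot\Delta/\Delta^g$, which equals its load. So the densities of
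the sets $X_S$ sum to at most $2\beta g\tau$.

For an element $e$, let $Y_e$ be the set of positions that lie in no $X_S$ with
$e\in S$. The element lies in one set of each group, and the complement of an
$a$-cylinder is an $a$-cylinder. Thus $Y_e$ is a cylinder intersection. If
$\phi(t)$ is the color of $e$, then the client $(i,t,e)$ exists and is served,
and so $t\notin Y_e$. Therefore $Y_e$ misses a color. By the choice of $\phi$,
its density is less than $1/q$.

Choose a position $t$ uniformly at random. Take every set $S$ with $t\in X_S$.
For each element $e$ with $t\in Y_e$, add one more set that contains $e$. The
result is a cover of $E$, and its expected size is at most
$2\beta g\tau+|E|/q\le(2\beta+1)g\tau$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:hard}}
Suppose that $2\beta+1\le\lambda$. If $\psi$ is satisfiable, then
$\OPT_k\le N^2R^{2L}$ by Lemma~\ref{lem:yes}. Otherwise, by Lemmas~\ref{lem:sc}
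and~\ref{lem:no}, any $\beta k$ vehicles have total latency at least $R^{2L+1}$.
The ratio of these bounds is $N^2$. Since $n\le N^{4L+1}$, we have
$N^2>n^{1/(3L)}$. An $(n^{1/(3L)},\beta)$-approximation therefore decides whether
$\psi$ is satisfiable.

For (a), choose a constant $u$ with $\lambda\ge2\beta+1$. Then $\Delta$, $g$ and
$L$ are constants. We find $\phi$ by exhaustive search, and the reduction runs in
polynomial time. Take $\epsilon=1/(3L)$.

For (b), choose $u=\lfloor\frac1{12}\log\log\log m\rfloor$. Then
$\log(\Delta^g)=O(49^u)=o(\log\log m)$, so $L\le\Delta^g\le(\log m)^{1/3}$ for
large $m$. Trying all colorings against all cylinder intersections takes time
polynomial in $m$. We have $N=m^{O(u)}$ and $\log n=O(Lu\log m)=O(\log^2m)$, so
the reduction runs in time $m^{O(\log m)}$. Since $n\ge m$, we have
$n^{1/(3L)}\ge2^{\sqrt{\log n}}$ for large $m$. Finally,
$(\lambda-1)/2=2^{\Omega(u)}=(\log\log n)^{\Omega(1)}$.
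\end{proofof}

\subsection{Extensions}

Suppose that the nodes have weights given in binary, and that we minimize the
weighted sum of latencies. The lower bound then becomes exponentially stronger:
for some $c>0$, there is no $(2^n,(\log n)^c)$-approximation unless
$\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$.

To see this, give each client of layer $i$ the weight $R^i$ instead of making
copies, so that $n\le N$. Lemmas~\ref{lem:yes} and~\ref{lem:no} hold for every
integer $R\ge2$. With $R=N^22^{N+1}$, the ratio of their bounds exceeds $2^n$,
and all numbers have $N^{O(1)}$ bits. Take
$u=\lfloor\frac1{12}\log\log m\rfloor$, and choose $\phi$ at random as in
Lemma~\ref{lem:color}. For large $m$ we get $\Delta^g\le m$,
$N=m^{O(\log\log m)}$, and $\lambda=(\log m)^{\Omega(1)}\ge(\log n)^{\Omega(1)}$.

\section{Hardness of the min-max problems}\label{sec:minmax}

A hypergraph is \emph{$K$-colorable} if its vertices can be given $K$ colors so
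that no hyperedge is monochromatic. We use the following results.

\begin{theorem}[Dinur, Regev and Smyth \cite{drs}; Khot and Saket \cite{ks}]\label{thm:col}
For every constant $K$, it is NP-hard to distinguish 2-colorable 3-uniform
hypergraphs from those that are not $K$-colorable. For 12-uniform hypergraphs on
$m$ vertices and $K=2^{(\log m)^{c}}$, where $0<c<1$ is a suitable constant, this
cannot be done in polynomial time unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
\end{theorem}

Our instance has $Q$ rounds, and a solution chooses a 2-coloring in each round.
We cannot force the rounds to agree. Instead we read the $Q$ choices as one
coloring with $2^Q$ colors, as in the covering complexity of Guruswami, H{\aa}stad
and Sudan \cite{ghs}.

Let $(X,F)$ be a hypergraph without isolated vertices. A \emph{track} is a pair
$(f,p)$ with $f\in F$ and $p\in\{0,1\}^Q$. We build one \emph{switch} for each
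round $r\in\{1,\dots,Q\}$ and each $x\in X$. The switches are ordered by round,
and arbitrarily within a round.

Suppose that $w$ tracks $(f,p)$ have $x\in f$. The switch $(r,x)$ then has inputs
$a_1,\dots,a_{3w+1}$ and outputs $b_1,\dots,b_{3w+1}$. Its arcs are $a_ib_i$ and
$a_ib_{i+1}$, with cyclic indices, and they have length 0. Ignoring directions,
these arcs form one even cycle. They therefore contain exactly two perfect
matchings, namely $\{a_ib_{i+z}\}_i$ for $z=0$ and for $z=1$. We call $z$ the
\emph{setting} of the switch. The $j$-th of the $w$ tracks, say $(f,p)$, owns the
input $a_{3j}$ and the output $b_{3j+p_r}$.

For each track, join its output in each of its switches to its input in its next
switch. Join its last output to a new end node. Such an arc has length 1 if it
leaves the track's last switch of a round, and length 0 otherwise. Call the
resulting acyclic graph $G$. Its \emph{sources} are the nodes without entering
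arcs. These are the inputs that have no owner, and the first input of each track.
Let $k$ be the number of sources.

\begin{lemma}\label{lem:minmax}
If $(X,F)$ is 2-colorable, then $G$ can be covered by $k$ paths that start at
sources and have length at most 1. If $(X,F)$ is not $2^Q$-colorable, then every
cover of $G$ by at most $k$ paths contains a path of length at least $Q$.
\end{lemma}
\begin{proof}
Given a proper 2-coloring, set each switch $(r,x)$ to the color of $x$. The
chosen matchings and the arcs of the tracks form $k$ disjoint paths that cover
$G$. Suppose that a track $(f,p)$ meets a switch of round $r$ whose setting is
$z\ne p_r$. The path arriving at its input $a_{3j}$ goes to $b_{3j+z}$, which has
no owner, and ends there. The track is continued by the path that starts at the
source $a_{3j+p_r-z}$. Since $f$ contains both colors, such a replacement happens
on every track in every round. So no path contains two arcs of length 1.

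Now consider any cover by at most $k$ paths, not necessarily disjoint. A path
contains at most one source, so each path starts at a source and each source lies
on exactly one path. We show by induction over the switches that each of their
nodes lies on exactly one path. An input is either a source, or has a single
entering arc whose tail lies on exactly one path. It must be covered, so it lies
on exactly one path. A switch has as many outputs as inputs, and all outputs must
be covered. Hence the paths follow a perfect matching of the switch, which
completes the induction.

Color each $x\in X$ by the vector of settings of its $Q$ switches. If $(X,F)$ is
not $2^Q$-colorable, then all vertices of some hyperedge $f$ receive the same
vector $p$. The path that starts the track $(f,p)$ stays on it in every switch.
It cannot stop early, since no other path could cover the next node of the track.
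Its length is therefore $Q$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:minmax}}
For min-max $k$-person ATSPP, add the depot $s$ with arcs of length 0 to all
sources. Use the shortest-path distances, truncated at $Q$. Any path of length
less than $Q$ in this metric expands, after leaving $s$, into a path of $G$ of
the same length. By Lemma~\ref{lem:minmax}, the optimum is at most 1 in the first
case and at least $Q$ in the second.

For min-max regret, we use the view of regret as an asymmetric length
\cite{fs-reg}. Give the $i$-th node of $G$ in a topological order the height
$h(v)=iQ$, and let $h(s)=0$. Replace each arc $uv$ of length $\ell$ by an
undirected edge of length $h(v)-h(u)+\ell$. Join $s$ to every node $v$ by an edge
of length $h(v)$, and take the shortest-path metric. No edge is shorter than the
height difference of its ends, so $d_{sv}=h(v)$.

The regret at the end of a walk from $s$ is thus the sum, over its steps, of the
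length of the step minus the height gained. A step out of $s$ contributes 0. A
step along an arc of $G$ contributes the length of that arc. Every other step
contributes at least $2Q$. A walk of regret less than $Q$ therefore consists of
one edge out of $s$ followed by a path of $G$, and its regret is the length of
that path. Again, the optimum is at most 1 in the first case and at least $Q$ in
the second.

For hypergraphs of bounded rank, the instances have $O(Q2^Q|F|)$ nodes. Now apply
Theorem~\ref{thm:col}, first with an arbitrary constant $Q$ and then with
$Q=\lfloor(\log m)^c\rfloor$. In both cases $n$ is polynomial in $m$.
\end{proofof}

\begin{thebibliography}{99}\small

\bibitem{almss} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof
verification and the hardness of approximation problems. \emph{J. ACM}, 1998.

\bibitem{bns} L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols,
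pseudorandom generators for logspace, and time-space trade-offs.
\emph{J. Comput. Syst. Sci.}, 1992.

\bibitem{bm} J.~Blauth and R.~Mousavi. A constant-factor approximation for
directed latency. arXiv:2512.15473, 2025.

\bibitem{bock} A.~Bock, E.~Grant, J.~K\"onemann, and L.~Sanit\`a. The school bus
problem on trees. In \emph{ISAAC}, 2011.

\bibitem{ct} M.~Christalla and V.~Traub. Approximation algorithms for asymmetric
multi-path TSP. arXiv:2611.26188, 2026.

\bibitem{cn} J.~Chuzhoy and J.~Naor. New hardness results for congestion
minimization and machine scheduling. \emph{J. ACM}, 2006.

\bibitem{drs} I.~Dinur, O.~Regev, and C.~Smyth. The hardness of 3-uniform
hypergraph coloring. \emph{Combinatorica}, 2005.

\bibitem{fhr} J.~Fakcharoenphol, C.~Harrelson, and S.~Rao. The $k$-traveling
repairmen problem. \emph{ACM Trans. Algorithms}, 2007.

\bibitem{feige} U.~Feige. A threshold of $\ln n$ for approximating set cover.
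\emph{J. ACM}, 1998.

\bibitem{frank} A.~Frank. On connectivity properties of Eulerian digraphs.
\emph{Ann. Discrete Math.}, 1989.

\bibitem{friggstad} Z.~Friggstad. Multiple traveling salesmen in asymmetric
metrics. In \emph{APPROX}, 2013. arXiv:1112.2930.

\bibitem{fss} Z.~Friggstad, M.~R. Salavatipour, and Z.~Svitkina. Asymmetric
traveling salesman path and directed latency problems. In \emph{SODA}, 2010.
arXiv:0907.0726.

\bibitem{fs-reg} Z.~Friggstad and C.~Swamy. Approximation algorithms for
regret-bounded vehicle routing and applications to distance-constrained vehicle
routing. In \emph{STOC}, 2014. arXiv:1311.6024.

\bibitem{fs-lat} Z.~Friggstad and C.~Swamy. A constant-factor approximation for
directed latency in quasi-polynomial time. In \emph{ESA}, 2020.

\bibitem{ghs} V.~Guruswami, J.~H{\aa}stad, and M.~Sudan. Hardness of approximate
hypergraph coloring. \emph{SIAM J. Comput.}, 2002.

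\bibitem{hy} M.~Hajiaghayi and C.~Yun. A common improved bound for asymmetric TSP
and path TSP. arXiv:2611.18498, 2026.

\bibitem{jackson} B.~Jackson. Some remarks on arc-connectivity, vertex splitting,
and orientation in graphs and digraphs. \emph{J. Graph Theory}, 1988.

\bibitem{ks} S.~Khot and R.~Saket. Hardness of coloring 2-colorable 12-uniform
hypergraphs with $2^{(\log n)^{\Omega(1)}}$ colors. In \emph{FOCS}, 2014.

\bibitem{ktv} A.~K\"ohne, V.~Traub, and J.~Vygen. The asymmetric traveling
salesman path LP has constant integrality ratio. \emph{Math. Program.}, 2020.

\bibitem{ly} C.~Lund and M.~Yannakakis. On the hardness of approximating
minimization problems. \emph{J. ACM}, 1994.

\bibitem{nr} V.~Nagarajan and R.~Ravi. The directed minimum latency problem. In
\emph{APPROX}, 2008.

\bibitem{ps} I.~Post and C.~Swamy. Linear programming-based approximation
algorithms for multi-vehicle minimum latency problems. In \emph{SODA}, 2015.

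\bibitem{raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.

\bibitem{stv} O.~Svensson, J.~Tarnawski, and L.~A. V\'egh. A constant-factor
approximation algorithm for the asymmetric traveling salesman problem.
\emph{J. ACM}, 2020.

\bibitem{tv} V.~Traub and J.~Vygen. An improved approximation algorithm for the
asymmetric traveling salesman problem. \emph{SIAM J. Comput.}, 2022.

\bibitem{vygen} J.~Vygen. Better approximation guarantee for asymmetric TSP.
arXiv:2603.14334, 2026.

\end{thebibliography}

\end{document}
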